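# The need for cut in Kozen's axiomatisation of the modal μ-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Kozen's sequent system for the modal μ-calculus is incomplete without cut. The counterexample uses one fixpoint formula, one modality and no propositional atoms. We also prove that Afshari and Leigh's cut-free system with strengthened induction is incomplete. It remains incomplete after adding analytic cuts, cuts built from fixpoint connectives of bounded size, and any set of sound rules that are shallow in a sense analogous to Tiu's.

## 1. The problem and the results

### The calculi

Formulas are given by

$$A ::= p \mid \neg p \mid \top \mid \bot \mid x \mid A\vee A \mid A\wedge A \mid \langle a\rangle A \mid [a]A \mid \mu x.A \mid \nu x.A .$$

We identify formulas up to renaming of bound variables. The formula ¬A is the De Morgan dual of A, with variables left unchanged. A *sequent* Γ is a finite set of closed formulas, read disjunctively. We write ¬Γ for the conjunction of their negations.

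The calculus **Koz⁻** has the axioms {p, ¬p}, {⊤} and {νx.A, ¬νx.A}, weakening, the usual rules for ∨ and ∧, and the following rules, where σ ∈ {μ, ν}:

$$\frac{\Gamma,\ A}{\langle a\rangle\Gamma,\ [a]A}\qquad
\frac{\Gamma,\ A(\sigma x.A)}{\Gamma,\ \sigma x.A}\qquad
\frac{\Gamma,\ A(\neg\Gamma)}{\Gamma,\ \nu x.A}\ \mathsf{ind}$$

Kozen's system **Koz** is Koz⁻ with cut. Let **Koz\*** be Koz⁻ extended by

$$\frac{\Gamma,\ \nu x.A(\neg\Gamma\vee x)}{\Gamma,\ \nu x.A(x)}\ \mathsf{ind_s}\qquad
\frac{\Gamma,\ C\{A\},\ C\{B\}}{\Gamma,\ C\{A\vee B\}}\ \vee_{\mathsf d}\qquad
\frac{\Gamma,\ \sigma y.\sigma x.A(y,x)}{\Gamma,\ \sigma x.A(x,x)}\ \mathsf{con}$$

The context C may have several holes and may capture variables. Afshari and Leigh's system Koz_s⁻ [2] replaces cut by the strengthened induction rule ind_s. We include the other two rules so that our results hold whether or not they are taken as primitive.

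### Previous results

Kozen [9] introduced the axiomatisation and proved it complete for the aconjunctive fragment. Walukiewicz [14] proved it complete, using cut. Complete cut-free systems of other kinds are known: non-wellfounded [10], annotated cyclic [12], and approximant-based [7].

Afshari and Leigh [2] announced that Koz_s⁻ is complete, by a translation from a cyclic system Clo. Kloibhofer [8] showed that Clo is incomplete, and listed the completeness of Koz_s⁻ as unknown. In 2025, Afshari and Kloibhofer [1] wrote that "it remains a major open problem whether Kozen's system remains complete without cut".

For flat fixpoint logics, Santocanale and Venema [11] proved that the Kozen–Park axiomatisation is complete for *untied* connectives. Their theorem for arbitrary connectives uses additional axioms and rules.

### New results

**Theorem 1.** *Let φ = νx.□(◇x ∧ □(x ∨ ◇x)). The sequent {φ, ◇φ} is valid but has no proof in Koz⁻. This remains true if cuts are allowed on all Boolean and modal combinations of φ and atoms.*

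For the stronger theorem, call a formula, possibly open, *k-small* if it has at most k occurrences of modal operators.

For a sequent Δ, let Cut_k(Δ) be the least class of closed formulas that contains the Fischer–Ladner closure of Δ and is closed under negation and under substitution into the free variables of k-small formulas. It includes all analytic cut formulas. For large enough k, it also includes all formulas built from any given finite set of fixpoint connectives, nested arbitrarily.

A *k-shallow rule* is a figure Γ₁, …, Γₙ / Γ₀, with n ≥ 0, such that:

- every fixpoint subformula in it is k-small;
- every atom in the premises occurs in the conclusion;
- in every Kripke model where the premises hold everywhere, so does the conclusion.

Its instances are obtained by substituting arbitrary closed formulas for atoms. A rule with side contexts counts as a family of such figures.

**Theorem 2.** *For every k there is a valid sequent Δ, with no nested fixpoints, that has no proof in Koz\* extended by all k-shallow rules and all cuts on formulas in Cut_k(Δ). In particular, Koz_s⁻ is incomplete.*

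### Relation to earlier methods

The statement of Theorem 2 about shallow rules is modelled on Tiu's theorem that the logic BV needs deep inference [13]. Tiu superimposes a provable structure on itself until the work needed to prove it lies beyond any given depth. He then proves rigidity: a step that cannot reach that depth, and preserves provability, is trivial.

Our formula φ has a similar self-repeating shape, inside a fixpoint. For η = νx.□◇x, the formula η ∨ ◇η is valid. We obtain φ by inserting this goal, as x ∨ ◇x, into the body of η. A copy of the goal then occurs at every stage of unfolding. The analogue of rigidity is the statement that every available induction invariant is trivial. Kloibhofer's sequent [8] also regenerates itself under unfolding.

Tiu's relation webs do not apply here, so we prove rigidity in general frames, as used for the μ-calculus in [3]. Berardi and Tatsuta [4] used Henkin models in a similar way to separate induction from cyclic proof in first-order logic. The use of a large prime to defeat bounded rules goes back at least to Conway [5].

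Beyond basic fixpoint theory, the proofs use only the determinacy of parity games and the adequacy of the evaluation game for the μ-calculus [6].

## 2. Admissible semantics

A *general model* is a Kripke model on a set W together with a Boolean algebra 𝔄 of subsets of W, called *admissible*. The algebra must contain the values of the atoms and be closed under the modal operations.

We define by induction when a formula B is *interpretable*, and its value ‖B‖_ρ ∈ 𝔄 for each assignment ρ of admissible sets to variables.

- Literals, constants, variables, and Boolean and modal combinations of interpretable formulas are interpretable, with the usual clauses.
- The formula νx.B is interpretable if B is and, for every ρ, the map F(X) = ‖B‖_{ρ[x:=X]} has a greatest admissible post-fixed point. A post-fixed point is a set X with X ⊆ F(X). The greatest admissible one is the value.
- The clause for μx.B is dual.

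These values need not be the standard ones. The following facts hold by induction on formulas.

**(a)** Values are monotone in ρ.

**(b)** If B is interpretable, so is ¬B. Its value is the complement of the value of B under the complemented assignment.

**(c)** If B and a closed θ are interpretable, so is B(θ), and ‖B(θ)‖_ρ = ‖B‖_{ρ[x:=‖θ‖]}.

**(d)** If B′ arises from B by replacing some disjunctions by one of their disjuncts, and both are interpretable, then ‖B′‖_ρ ⊆ ‖B‖_ρ.

For the binder cases of (a) and (d), note that if F ⊆ F′ pointwise, then post-fixed points of F are post-fixed for F′, and pre-fixed points of F′ are pre-fixed for F.

**Lemma 3 (diagonal).** *Let F: 𝔄² → 𝔄 be monotone. Suppose that X ↦ F(Y,X) has a greatest admissible post-fixed point J(Y) for every Y, and that X ↦ F(X,X) has a greatest admissible post-fixed point Z. Then Z is the greatest admissible post-fixed point of J.*

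*Proof.* From Z ⊆ F(Z,Z) we get Z ⊆ J(Z). If Y ⊆ J(Y), then J(Y) ⊆ F(Y,J(Y)) ⊆ F(J(Y),J(Y)). Hence Y ⊆ J(Y) ⊆ Z. ∎

A sequent of interpretable formulas is *true* if their values cover W.

**Lemma 4 (soundness).** *If all formulas in an instance of an axiom or rule of Koz\*, or of cut, are interpretable, then that instance preserves truth.*

*Proof.* The axioms, cut, and the structural, propositional and modal rules are immediate, using (b).

Let F be the map on 𝔄 defined by A, and let Z = ‖νx.A‖. The set F(Z) is admissible and post-fixed, so F(Z) = Z. With (c), this gives the unfolding rule for ν. The rule for μ is dual.

Put P = ‖¬Γ‖. The premise of ind says P ⊆ F(P), so P ⊆ Z, which is its conclusion. For ind_s, put Y = ‖νx.A(¬Γ ∨ x)‖. The premise says P ⊆ Y. Hence Y ⊆ F(P ∪ Y) = F(Y), and so P ⊆ Y ⊆ Z.

The rule ∨_d follows from (d). The rule con follows from Lemma 3 and its dual. ∎

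## 3. Proof of Theorem 1

Write A(x) = □(◇x ∧ □(x ∨ ◇x)), so that φ = νx.A.

**Validity.** In any Kripke model, let E be the standard value of νx.□◇x. Then ¬E = ◇□¬E, so

$$\Box\neg E=\Box\Diamond(\Box\neg E).$$

Thus □¬E ⊆ E, that is, E ∪ ◇E = W. Consequently A(E) = □◇E = E. So E is contained in the standard value of φ, and φ ∨ ◇φ holds everywhere.

**The formulas in a proof.** Consider the formulas built from literals, constants, φ and ¬φ by ∧, ∨ and modal operators. This class is closed under negation, and its only fixpoint formulas are φ and ¬φ.

If the conclusion of a rule of Koz⁻ consists of such formulas, so do its premises. For unfolding and ind, this is because A contains no fixpoint operator. The permitted cuts also stay in the class. By Lemma 4, it suffices to find a general model in which φ is interpretable and {φ, ◇φ} is not true.

**The model.** Let W = ℕ ∪ {h}, with edges

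$$n+1\to n,\qquad n+1\to h,\qquad h\to n\qquad(n\in\mathbb N).$$

All atoms and all other relations are empty. Let 𝔄 consist of the finite and cofinite sets. The set ◇X is cofinite if X is cofinite or contains h, and is finite otherwise. So this is a general model.

**Rigidity.** Let X be admissible with X ⊆ A(X).

The points 1 and h see the dead end 0, so neither is in X. If n ≥ 2 is in X, then n−1 ∈ ◇X, and therefore n−2 ∈ X. Hence X contains no odd number. Since X is admissible, it is finite.

Suppose some n ≥ 1 is in X. Then h ∈ □(X ∪ ◇X). So for every m ≥ 1, either m or m−1 is in X. This contradicts finiteness, so X ⊆ {0}.

The set {0} is post-fixed. Hence φ is interpretable, with value {0}. Both φ and ◇φ fail at the point 2. ∎

**Corollary 5.** *The Kozen–Park axiomatisation of flat fixpoint logics [11] is incomplete for the parameter-free connective ♯ = μx.γ(x), where γ(x) = ◇(□x ∨ ◇(x ∧ □x)).*

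*Proof.* That system extends the modal logic K by the axiom γ(♯) → ♯ and the rule "from γ(B) → B infer ♯ → B". Since ♯ = ¬φ, the set W∖{0} is the least admissible pre-fixed point of γ in the frame above. With this value for ♯, the system is sound under all admissible valuations. But the valid formula ¬♯ ∨ ◇¬♯ fails at 2. ∎

This example does not suffice for Theorem 2. Read upwards, ind_s, ∨_d and con create new fixpoint formulas. For instance, ∨_d can delete the inserted goal from ¬φ, leaving ¬η. We therefore build a formula in which the same variable occurrences serve both the recursion and the inserted goal.

## 4. The sequent for Theorem 2

We may assume k ≥ 2. Fix a prime ℓ > 2^k. Identify G = {1, …, ℓ} with ℤ/ℓ, so that ℓ is the zero element. We use two actions a, b and atoms p_{st} for s, t ∈ G. Define modal prefixes

$$\Pi_s=\langle a\rangle^{\ell+1-s}\langle b\rangle\quad(s<\ell),\qquad \Pi_\ell=[a]\langle b\rangle,$$

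and put

$$\begin{aligned}
B_s(x)&=\bigvee_{t\in G}\bigl(p_{st}\wedge\langle a\rangle^t x\bigr),\\
\psi&=\nu x.\bigvee_{s\in G}\Pi_sB_s(x),\\
\chi&=[b]\Bigl(\langle a\rangle^\ell\top\ \wedge\ [a]^{\ell+1}\langle b\rangle\top\ \wedge\ \bigwedge_{t\in G}\bigvee_{s\in G}p_{st}\Bigr),\\
\delta&=\nu y.(\chi\wedge[a]y\wedge[b]y),\\
\Delta&=\Bigl\{\neg\delta,\ \ [b]\bigvee_{t\in G}\langle a\rangle^t\psi\Bigr\}.
\end{aligned}$$

**Lemma 6.** *Δ is valid.*

*Proof.* Suppose δ holds at a point, and pass to the submodel generated from it by a and b. Then χ holds everywhere.

Call an a-path v₀, …, v_ℓ a *segment* if v₀ is a b-successor of some point. By χ, every b-successor starts a segment. Let Z_α be the decreasing ordinal approximants of ψ. It suffices to show that every Z_α contains one of v₁, …, v_ℓ for every segment.

This is clear for α = 0. It passes to limits because a segment is finite.

For the successor step, fix a segment. If v_ℓ satisfies Π_ℓB_ℓ(Z_α), we are done. Otherwise v_ℓ has an a-successor v with no b-successor in B_ℓ(Z_α). By χ, the point v has a b-successor v′₀, which starts a segment v′₀, …, v′_ℓ.

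By induction, some v′_t with t ∈ G is in Z_α. By χ, some p_{st} holds at v′₀. Thus v′₀ ∈ B_s(Z_α), and so s < ℓ. The path v_s, …, v_ℓ, v, v′₀ shows that v_s ∈ Z_{α+1}. ∎

We next describe the formulas that can occur in a proof of Δ. A *variant* is a formula νx₁…νxₙ.V with n ≥ 1, where the *body* V is generated by the following grammar. Here z ranges over all variables, and s, t range over G.

$$\begin{aligned}
L&::= z\mid L\vee L,\\
D_s&::= p_{st}\mid\langle a\rangle^tL\mid p_{st}\wedge\langle a\rangle^tL\mid D_s\vee D_s,\\
V&::=\Pi_sD_s\mid V\vee V.
\end{aligned}$$

The first three forms of D_s are *basic disjuncts of index t*. Variants may have free variables.

A *template* is a k-small formula, a variant, or the negation of a variant. Let 𝒞 be the least class containing T[θ₁/z₁, …, θ_r/z_r] whenever T is a template with free variables z₁, …, z_r and all θ_i are in 𝒞. The base case is r = 0.

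**Lemma 7.** *The class 𝒞 contains Δ and Cut_k(Δ). If the conclusion of a rule of Koz\*, or of an instance of a k-shallow rule, lies in 𝒞, then so do its premises.*

*Proof.* We establish four closure properties.

1. *𝒞 is closed under negation and under the Boolean and modal operators.* Templates are closed under negation, and each single operator is a k-small template.

2. *Closed subformulas of members of 𝒞 are in 𝒞.* A closed subformula of T[θ/z] either lies within some θ_i, where induction applies, or is an instance of a subformula of T. A subformula of a template is a template or is fixpoint-free. In the latter case use property 1.

3. *𝒞 is closed under replacing an occurrence of a conjunction or disjunction by one of its arguments.* We may assume that each free variable occurs once in T. If the occurrence is in some θ_i, use induction. Otherwise it is in T. Both the k-small formulas and the grammar above are closed under this operation.

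4. *If σx.A and θ are in 𝒞, then so are A(θ), σx.A(θ ∨ x), and every formula obtained by splitting the binder as in con.* Write σx.A as an instance of a template σx.T, and let z be fresh. Then σx.T(z ∨ x) is a template, as is every splitting of σx.T. The formula T(z) is a template or is fixpoint-free.

These properties cover all rules of Koz\*.

For a shallow rule, consider the formulas substituted for its atoms. Each of them, or its negation, is a closed subformula of the conclusion, so it is in 𝒞. The premises are obtained from these formulas and their negations by repeated use of k-small templates.

Finally, ψ is a variant, and δ is an instance of the 2-small template νy.(z ∧ [a]y ∧ [b]y). So Δ ⊆ 𝒞. The inclusion Cut_k(Δ) ⊆ 𝒞 follows from properties 1, 2 and 4. ∎

It remains to construct a general model that interprets all of 𝒞, respects the shallow rules, and refutes Δ.

## 5. The model

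### The Kripke model

For a word w ∈ G\*, let w⁻ be w with its last letter removed, and put ε⁻ = ε. Let

$$W=G^*\times\bigl(G\cup\{e,c,e',c'\}\bigr).$$

The a-edges are

- (w,s) → (w,s+1) for 1 ≤ s < ℓ;
- (w,ℓ) → (w,e), and (w,ℓ) → (v,e′) for **every** word v;
- (w,c) → (w⁻,1) and (w,c′) → (w⁻,1).

The b-edges are (w,e) → (w,c) and (w,e′) → (w,c′).

For g ∈ G, the atom p_{st} holds at (wg,c) iff s = t+g. It holds at (ε,c), and at each (w,c′), iff s = ℓ. It holds nowhere else. All other atoms and relations are empty. By inspection, χ holds everywhere.

Call the points of S = G\* × G *slots*. For X ⊆ W, write X(w) = {s ∈ G : (w,s) ∈ X}. We use two observations.

**(O1)** For t ∈ G, the set ⟨a⟩^t X contains (w,c) iff t ∈ X(w⁻). The same holds for (w,c′).

**(O2)** For D ⊆ W, the set Π_sD contains no slot (w,r) with r ≠ s. Moreover:

- for s < ℓ, it contains (w,s) iff D contains (w,c) **or** some (v,c′);
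- for s = ℓ, it contains (w,ℓ) iff D contains (w,c) **and** every (v,c′).

For (O2), note that an a-path from a slot (w,r) ends at a point with an outgoing b-edge exactly when its length is ℓ+1−r.

### The admissible sets

An *automaton* is a finite, complete, deterministic automaton over G with all states reachable. We write M(w) for the state reached on w. Each word u acts as a function on the states, and a *u-cycle* is a cycle of that function.

Call M *tame* if there is a word w₀ such that, for every u containing w₀ as a factor, all u-cycles have length prime to ℓ. We call w₀ a *witness*. Tameness has two closure properties.

**(T1)** A product of two tame automata is tame. Concatenate the witnesses. A cycle length in the product is the least common multiple of the two projected cycle lengths.

**(T2)** Suppose M is tame and M′ → M is a transition-preserving map whose fibres have fewer than ℓ elements. Then M′ is tame. Indeed, a u-cycle in M′ has length mr, where m is the length of its image and r < ℓ is the number of its points over one state of the image.

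Say that M *computes* X ⊆ W if the set {n : (w,n) ∈ X} depends only on M(w). Let 𝔄 consist of the sets computed by tame automata.

By (T1), 𝔄 is a Boolean algebra, and finitely many admissible sets are always computed by a single tame automaton. The set S is admissible. So are the values of the atoms, since the automaton that remembers the last letter is tame.

**Lemma 8.** *If B is k-small and its atoms and free variables have admissible values, then its standard value is admissible.*

*Proof.* Let a tame automaton M compute the given values. Let C₁, …, C_j, with j ≤ k, be the arguments of the modal operator occurrences in B. Consider the evaluation game of B. Its positions are pairs of a point and a subformula occurrence.

We first show that the winners of all positions at a point v are determined by two things: the values of the atoms and free variables at v, and the winners of the modal positions at v. A play stays at v until it meets a modal position. Make those positions terminal, each with its true winner. The resulting finite parity game depends only on the stated data. Its winner also wins the full game, by switching to a winning strategy if a modal position is reached.

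Let β(w) be the set of i such that Verifier wins at ((w,1), C_i). We claim that the pair

$$M'(w)=\bigl(M(w),\ \beta(w^-)\bigr)$$

determines all winners at all points (w,n). Apply the preceding paragraph to n = c, c′, e, e′, ℓ, ℓ−1, …, 1, in this order. Each successor is either (w⁻,1) or a point already treated, except for the successors (v,e′) of (w,ℓ). Their contribution to any modal position is the same for all w. This proves the claim.

In particular, M′(w) determines β(w), and hence determines M′(wg) for each g. So these pairs form an automaton that computes the value of B. Its fibres over M have size at most 2^k < ℓ. By (T2) it is tame. ∎

Thus 𝔄 is closed under the modal operations, and we have a general model. By induction on subformulas, Lemma 8 also shows that **every k-small formula is interpretable and has its standard value** under every admissible assignment.

## 6. Rigidity of variants

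We must show that every variant has a greatest admissible post-fixed point. The only obstacle is a recursion that counts modulo ℓ. We will see that an admissible invariant passing the test at Π_ℓ destroys this counting, and that the failure of the test destroys it too.

Call a map on subsets of G *affine* if it has the form f(U) = RU ∪ K. Here K ⊆ G, R is a directed graph on G with loops allowed, and RU is the set of out-neighbours of U. Affine maps are closed under composition.

**Lemma 9.** *Let U be periodic under an affine map f. Suppose some element of G belongs to all sets in the orbit of U, or to none. Then the period of U is prime to ℓ.*

*Proof.* Write the orbit as a periodic sequence (U_j), indexed by j ∈ ℤ.

First suppose that R consists of a single directed cycle of length ℓ and has no other edges. The sizes |U_j| are nondecreasing, hence constant. So U_{j+1} = RU_j, and the orbit consists of all rotations of U. The hypothesis forces U = ∅ or U = G, so the period is 1.

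In every other case, each vertex on a cycle lies on a closed walk of length prime to ℓ. This is clear if the vertex lies on a cycle shorter than ℓ. Otherwise it lies on a cycle through all ℓ vertices. There is then a further edge, which creates a cycle of some length r with 1 ≤ r < ℓ. Together these give a closed walk of length ℓ+r through the vertex.

Choose one such walk for each vertex on a cycle, and let N be the product of their lengths. Then N is prime to ℓ.

Let s ∈ U_j. An element of any U_i is in K or has an in-neighbour in U_{i−1}. Tracing backwards, we find i ≥ 0 and t ∈ U_{j−i} with a walk of length i from t to s, such that t is in K or on a cycle. In both cases t ∈ U_{j−i+N}, so s ∈ U_{j+N}.

Hence U_j ⊆ U_{j+N} for all j. By periodicity these inclusions are equalities, so the period divides N. ∎

**Lemma 10 (rigidity).** *Let V be the body of a variant. Assign admissible sets to all its variables except x, and let F be the resulting monotone map on subsets of W. Then F has a greatest admissible post-fixed point.*

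*Proof.* Write V = ⋁_i Π_{s_i}D_i, and let D_i(X) be the value of D_i when x is assigned X. Say that X *passes test i* if

- s_i < ℓ and D_i(X) contains some (v,c′), or
- s_i = ℓ and D_i(X) contains every (v,c′).

Passing a test is monotone in X. Every Π_s ends in ⟨b⟩, so by (O1) both F(X) and the tests depend only on X ∩ S. Also, F maps admissible sets to admissible sets.

**Step 1: fix the tests.** The admissible post-fixed points include ∅ and are closed under finite unions. There are finitely many tests. So some admissible post-fixed point X₀ passes every test passed by any admissible post-fixed point.

By (O2), a slot (w,s) is in F(X) iff, for some i with s_i = s,

$$\begin{cases}(w,c)\in D_i(X)\ \text{ or }\ X\text{ passes test }i,& s<\ell,\\ (w,c)\in D_i(X)\ \text{ and }\ X\text{ passes test }i,& s=\ell.\end{cases}$$

Define a monotone map H on subsets of S by the same condition, with "X₀ passes" in place of "X passes". Let E be the greatest fixed point of H among **all** subsets of S.

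For every admissible post-fixed point X, the choice of X₀ gives

$$X\cap S\subseteq F(X)\cap S\subseteq H(X\cap S).$$

So X ∩ S ⊆ E, and therefore X ⊆ F(X) = F(X ∩ S) ⊆ F(E).

In particular X₀ ∩ S ⊆ E, so E passes all tests that X₀ passes. Thus E = H(E) ⊆ F(E), and F(E) is post-fixed. If E is admissible, then F(E) is the required greatest admissible post-fixed point. The remaining steps prove that E is admissible.

**Step 2: an automaton for E.** Put Y = F(X₀) ∩ S = H(X₀ ∩ S). This set is admissible, and Y ⊆ H(E) = E. Let a tame automaton M, with witness w₀, compute Y and the values of the variables other than x.

By (O1), each basic disjunct at (wg,c) is either a constant determined by M(w) and g, or the disjunction of such a constant with one statement "t ∈ X(w)". Which form it takes depends only on the disjunct and g. Since E = H(E), there are affine maps f_{q,g} with

$$E(wg)=f_{M(w),g}\bigl(E(w)\bigr).$$

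So the pairs M′(w) = (M(w), E(w)) form an automaton that computes E. We show that it is tame.

**Step 3: pinned states.** Call a state q of M *pinned* if, for some s ∈ G, the truth value of "s ∈ E(w)" is the same for all w with M(w) = q. We claim that a pinned state is reachable from every state.

If X₀ passes no test i with s_i = ℓ, then ℓ ∉ E(w) for all w. So every state is pinned.

Otherwise, fix such a test i and a word w. For any letter g, the point (wg,c′) is in D_i(X₀). So it satisfies some basic disjunct of D_i, of index t say. Put g′ = −t. The atom p_{ℓt} holds at (wg′,c), and by (O1) the points (wg′,c) and (wg,c′) agree on every formula ⟨a⟩^t L. Hence the same basic disjunct holds at (wg′,c).

It follows that ℓ ∈ Y(wg′). Since M computes Y and Y ⊆ E, the state M(wg′) is pinned. This proves the claim.

Consequently there is a word w₁ whose run from every state visits a pinned state. To construct it, treat the starting states one at a time. For each, append to the word built so far a word that leads its run to a pinned state.

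**Step 4: M′ is tame.** Let u contain w₀w₁ as a factor, and consider a u-cycle of M′ through (q,U). Its length is mr, where m is the length of the u-cycle of q and r is the length of the u^m-cycle of (q,U). Since M is tame, m is prime to ℓ.

Factor u^m = v₁v₂ so that q′ = q·v₁ is pinned. Reading v₁ maps the u^m-cycle onto a v₂v₁-cycle whose states all have first coordinate q′. This map is injective, since reading v₁v₂ permutes the original cycle. So the new cycle also has length r.

Over q′, the word v₂v₁ acts on the second coordinate by an affine map. Since q′ is pinned, Lemma 9 shows that r is prime to ℓ. Thus M′ is tame, and E is admissible. ∎

**Corollary 11.** *Every formula in 𝒞 is interpretable.*

*Proof.* Consider a variant νx₁…νxₙ.V. We argue by downward induction on i. The formula νx_i…νxₙ.V is interpretable, and its value is the greatest admissible post-fixed point of V with x_i, …, xₙ identified. That post-fixed point exists by Lemma 10, and the induction step is Lemma 3.

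Negated variants are interpretable by (b), and k-small formulas are interpretable by Lemma 8. So all templates are interpretable. The result follows from (c), by induction on the construction of 𝒞. ∎

## 7. Proof of Theorem 2

The sequent Δ is valid by Lemma 6. Suppose it has a proof in the system of Theorem 2. By Lemma 7 and Corollary 11, every formula in the proof is interpretable.

By Lemma 4, the rules of Koz\* and the cuts preserve truth. So do the instances of k-shallow rules. To see this, suppose an instance substitutes θ_p for each atom p. By Lemma 8, (b) and (c), each instantiated formula has the standard value of the original formula under the valuation p ↦ ‖θ_p‖. The rule is sound in that Kripke model by definition.

Therefore Δ is true in our general model.

Since χ holds everywhere, ‖δ‖ = W. So the second formula of Δ holds everywhere. Put X = ‖ψ‖. Evaluating that formula at (wg,e) and using (O1) gives

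$$X(w)\neq\varnothing\qquad\text{for every } w.$$

The set X is post-fixed for the body of ψ. For s < ℓ, the formula B_s is false at every (v,c′), since no p_{st} holds there. So (O2) shows that, for every s, if s ∈ X(w) then (w,c) ∈ B_s(X). By the valuation of the atoms,

$$X(\varepsilon)\subseteq\{\ell\},\qquad X(wg)\subseteq X(w)+g .$$

Let Σw be the sum of the letters of w in ℤ/ℓ. The two displays give X(w) = {Σw} for every w.

Now X is admissible, so it is computed by a tame automaton M with some witness w₀. Choose a letter g such that u = w₀g has Σu = 1. For some i, the state M(u^i) lies on a u-cycle, whose length n is prime to ℓ. Then

$$\{i\}=X(u^i)=X(u^{i+n})=\{i+n\}\qquad\text{in }\mathbb Z/\ell .$$

Hence ℓ divides n, a contradiction. ∎

**Scope.** The theorems concern the standard sequent form of Kozen's induction rule, in which the invariant is the negated context. A rule allowing an arbitrary invariant incorporates a cut and is not covered. The complete cut-free systems of [7, 10, 12] also lie outside the class of systems in Theorem 2.
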